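# Diffeological spaces admit no monoidal or simplicial model structure for smooth homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov proved that the Kan–Quillen model structure does not transfer to diffeological spaces along the smooth singular complex, although it transfers to a cartesian model structure on smooth sets. We show that no other choice of fibrations gives a cartesian model structure on diffeological spaces. In fact, no model structure with the smooth weak equivalences is monoidal for any biclosed tensor product, or simplicial for any enrichment. In the positive direction, we prove that every smooth manifold is cofibrant in Kihara's model structure, answering a question of Pavlov.

## 1. Introduction

Let $\mathcal D$ be the category of diffeological spaces. Put $\mathbb A^n=\{x\in\mathbb R^{n+1}:\sum x_i=1\}$ and $\operatorname{Sing}X=\mathcal D(\mathbb A^\bullet,X)$. A map $f$ is a *smooth weak equivalence* if $\operatorname{Sing}f$ is a weak equivalence.

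### Previous results

Christensen and Wu [CW] conjectured that the Kan–Quillen model structure transfers to $\mathcal D$ along $\operatorname{Sing}$. Pavlov [P, Theorem 1.1] disproved this by finding a cobase change of a 3-dimensional horn inclusion that is not a weak equivalence. He also proved that on the larger category of smooth sets the transferred structure exists, is cartesian, and makes all manifolds cofibrant [P, Theorem 1.2].

Other model structures on $\mathcal D$ with the smooth weak equivalences were constructed by Kihara [K1] and by Haraguchi and Shimakawa [HS]. Kihara's structure is not simplicial for its natural enrichment [K2, §4]. Clough showed that its analogues on sheaves are not cartesian [C, §7].

Manifolds are smoothly homotopy equivalent to Kihara-cofibrant objects [K2, Theorem 11.1]. Kihara did not expect manifolds themselves to be cofibrant [K2, Remark 3.14]. Pavlov asked whether they are [P, §1].

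### New results

The negative results above concern particular constructions. Ours concern all model structures.

Fix a nonzero commutative ring $k$ and write $H_n(X)=H_n(\operatorname{Sing}X;k)$. Consider the following condition on a model structure on $\mathcal D$:

> **(H)** Every weak equivalence induces isomorphisms on $H_0$ and $H_1$.

Call a model structure *monoidal* for a monoidal product $\otimes$ if $\otimes$ preserves colimits in each variable and satisfies the pushout-product axiom. Call it *cartesian* if it is monoidal for $\times$. *Simplicial* has its usual meaning: enriched, tensored and cotensored over simplicial sets, with axiom SM7. We do not assume symmetry of $\otimes$, cofibrant generation, or anything about fibrant objects.

**Theorem A.** *Suppose a model structure on $\mathcal D$ satisfies (H) and $\mathbb R\to *$ is a weak equivalence. Then:*

1. *it is not monoidal for any monoidal product on $\mathcal D$;*
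2. *it is not simplicial for any simplicial enrichment of $\mathcal D$.*

This covers every model structure with the smooth weak equivalences, including those of [K1] and [HS]. It also applies when the weak equivalences are the smooth homotopy equivalences, the equivalences of $n$-types for some $n\ge1$, or the rational or mod $p$ homology equivalences.

For the cartesian product we obtain a classification.

**Theorem B.** *In a cartesian model structure on $\mathcal D$ satisfying (H), every weak equivalence is bijective. If the weak equivalences induce isomorphisms on all $H_n$, they are exactly the diffeomorphisms.*

We also sharpen Pavlov's counterexample.

**Theorem C.** *Realize simplicial sets in $\mathcal D$ using either the $\mathbb A^n$ or the compact simplices $\Delta^n\subset\mathbb A^n$ with the subset diffeology. The realization of each 2-dimensional horn inclusion has a cobase change that is not injective on $H_1$. Hence neither singular functor admits a transferred model structure.*

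Dimension 2 is optimal, because 1-dimensional horns are strong smooth deformation retracts of the 1-simplex.

By Theorem A, the cartesian property in [P, Theorem 1.2] cannot be achieved in $\mathcal D$. The cofibrancy of manifolds can.

**Theorem D.** *Every finite-dimensional paracompact Hausdorff smooth manifold without boundary is cofibrant in Kihara's model structure.*

**Remark.** The condition on $H_1$ cannot be dropped from Theorem A. Let all maps be cofibrations and let the $\pi_0$-bijections be the weak equivalences. Let the fibrations be the maps taking each path component diffeomorphically onto a path component. Every space is the coproduct of its components, so the last two classes form a factorization system, and we obtain a model structure. It is cartesian because $\pi_0$ preserves colimits and finite products. It is simplicial for $X\otimes K=X\times\pi_0K$.

The idea of using a curve that oscillates between the faces of a horn comes from [P, §6]. We detect such curves by a different invariant (Lemma 2.1). For a general model structure, the limit point of the curve need not lie in the horn. We handle this by gluing two copies of the curve away from their common limit point (Proposition 4.2).

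## 2. Preliminaries

A *curve* is a smooth map from $\mathbb R$ or an open interval. Curves $\alpha:\mathbb R\to X$ are the 1-simplices of $\operatorname{Sing}X$, with $\partial\alpha=\alpha(1)-\alpha(0)$. Two points in the same component are joined by a curve. Smoothly contractible spaces have $H_1=0$.

A *subduction* is a smooth map along which every plot lifts locally. Colimits in $\mathcal D$ are computed on underlying sets, and their plots are the maps that locally lift to an object of the diagram. In particular, a plot of a wedge $I\vee I$ locally stays in one summand. Epimorphisms are the surjections.

We use two elementary facts.

**(F1)** Given compactly supported smooth maps $b_m:\mathbb R^n\to\mathbb R^l$, there are $\varepsilon_m>0$ such that $\sum c_mb_m$ is smooth whenever $|c_m|\le\varepsilon_m$. Take $\varepsilon_m=2^{-m}/(1+\|b_m\|_{C^m})$.

**(F2)** If the boundary cycle of an $n$-simplex or $n$-cube in $\mathbb R^n$ bounds a smooth $n$-chain, then the images of the simplices of that chain cover its interior. Indeed, for an interior point $z$, the cycle is nonzero in the ordinary singular homology of $\mathbb R^n\setminus\{z\}$.

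**Lemma 2.1.** *Let $q:Y\to X$ be a subduction and $\theta:Y\to\mathbb Z$ any function. Suppose $\theta\alpha-\theta\beta$ is constant whenever $\alpha,\beta$ are curves in $Y$ with $q\alpha=q\beta$. If $\omega:\mathbb R\to Y$ is a curve with*
$$q\omega(0)=q\omega(1),\qquad \theta\omega(1)-\theta\omega(0)=1,$$
*then $[q\omega]\ne0$ in $H_1(X)$.*

*Proof.* Let $\sigma:\mathbb A^n\to X$ be smooth, and let $\sigma_i:U_i\to Y$ range over its local lifts. The function $\theta\sigma_i-\theta\sigma_j$ is constant along line segments in $U_i\cap U_j$, hence locally constant. These functions form a Čech 1-cocycle, which is a coboundary because $H^1(\mathbb A^n;\mathbb Z)=0$.

So there is a function $\theta_\sigma:\mathbb A^n\to\mathbb Z$ such that $\theta_\sigma-\theta\sigma_i$ is locally constant for every $i$. It is unique up to an additive constant, and its restriction to a face $\tau$ is $\theta_\tau$ up to a constant. Thus $\tau\mapsto\theta_\tau(1)-\theta_\tau(0)$ is a 1-cocycle on $\operatorname{Sing}X$. Its value on the cycle $q\omega$ is $1$. ∎

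**Lemma 2.2.** *In a model structure satisfying (H), acyclic fibrations are surjective and $*$ is cofibrant. Moreover, there exist a cofibration $*\to Q$, an acyclic fibration $\pi:Q\to\mathbb R$, and a curve $c:\mathbb R\to Q$ with*
$$\pi c(t)=t\quad\text{for }|t|\le2 .$$
*In particular, $Q$ is cofibrant and $H_1(Q)=0$.*

*Proof.* Each fibre of an acyclic fibration is weakly equivalent to $*$, hence nonempty. So a cofibrant replacement of $*$ is nonempty and has $*$ as a retract.

Factor $*\to\mathbb R$ as a cofibration followed by an acyclic fibration $\pi:Q\to\mathbb R$. Since $Q$ is connected and $\pi$ is surjective, $\pi$ is nonconstant along some curve. By the inverse function theorem, $\pi$ has a smooth section over some open interval. After composing $\pi$ with an affine automorphism, this interval contains $(-3,3)$. Obtain $c$ by precomposing the section with a smooth map $\mathbb R\to(-3,3)$ that is the identity on $[-2,2]$. ∎

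The next lemma is a standard argument for topological categories; compare [KR].

**Lemma 2.3.** *Let $\Phi:\mathcal D\to\mathcal D$ preserve colimits, and let $\Phi\to\mathrm{id}$ be a natural transformation. Then the natural smooth map $\Phi X\to X\times\Phi(*)$ is bijective.*

*Proof.* The map $\coprod_{x\in X}*\to X$ is an epimorphism, so $\coprod_{x\in X}\Phi(*)\to\Phi X$ is surjective. Its composite with $\Phi X\to X\times\Phi(*)$ is bijective. ∎

## 3. Proof of Theorem C

Let $(J,B)$ be either $(\mathbb R,\mathbb R^2)$ or $([0,1],\{x,y\ge0,\ x+y\le1\})$. Up to isomorphism, the realized horn inclusion is the inclusion of the coordinate axes $A=J\vee J\to B$, where $A$ has the pushout diffeology.

For $m\ge1$ choose a smooth $b_m:\mathbb R\to[0,1]$ that attains the value 1 and has compact support in $(\frac1{m+1},\frac1m)$. By (F1), for small $c_m\in(0,1)$ the map
$$p=\Big(\sum_{m\text{ even}}c_mb_m,\ \sum_{m\text{ odd}}c_mb_m\Big)\tag{1}$$
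is a curve in $B$ with values in the set $A$. It vanishes outside $(0,1)$. Near each $u\neq0$ it stays in one axis. On each interval $(0,\varepsilon)$ it meets both punctured axes.

Let $X$ be the set $A$ with the diffeology that makes $q=(\mathrm{id},p):A\sqcup\mathbb R\to X$ a subduction. The cobase change of $A\to B$ along $A\to X$ is the inclusion $X\to B$. Since $H_1(B)=0$, it suffices to show that $[p]\ne0$ in $H_1(X)$.

Let $\theta$ be 1 on $(0,\infty)\subset\mathbb R$ and 0 elsewhere on $A\sqcup\mathbb R$. We check the hypothesis of Lemma 2.1. Let $\alpha:T\to A\sqcup\mathbb R$ be a curve and put $\delta=q\alpha$. Let $Z\subset T$ consist of the points $t$ such that $\delta$ meets both punctured axes on every neighbourhood of $t$. This set depends only on $\delta$.

If $\alpha$ lies in $A$, then $Z=\emptyset$. If $\alpha$ lies in $\mathbb R$, the properties of $p$ and the intermediate value theorem show that $Z$ is the boundary of $\{\alpha>0\}$ in $T$. Hence $\theta\alpha$ is constant whenever $Z=\emptyset$.

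Suppose $Z\ne\emptyset$. Then $\alpha$ lies in $\mathbb R$ and $\theta\alpha=0$ on $Z$. Each component $C$ of $T\setminus Z$ has an endpoint in $Z$, and there are two cases.

- If $\alpha\le0$ on $C$, then $\delta|_C$ is constant.
- If $\alpha>0$ on $C$, then $\alpha|_C$ takes all small positive values, so $\delta|_C$ is nonconstant.

Thus $\delta$ determines $\theta\alpha$ whenever $Z\ne\emptyset$.

Lemma 2.1, with $\omega$ the inclusion of $\mathbb R$, now gives $[p]\ne0$.

In a transferred model structure, $A\to B$ would be an acyclic cofibration. Both singular functors create the smooth weak equivalences [K3, Theorem 1.1], so $X\to B$ would be an isomorphism on $H_1$. Hence no transferred structure exists. ∎

## 4. Proof of Theorem A(1)

Let $\otimes$ be a monoidal product on $\mathcal D$ that preserves colimits in each variable. Its unit has a commutative endomorphism monoid. Distinct constant maps do not commute, so the unit has at most one point. It is nonempty because $\emptyset\otimes *=\emptyset$. Thus the unit is $*$.

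Lemma 2.3 therefore gives a natural smooth bijection $X\otimes Y\to X\times Y$. We use it to name points of $X\otimes Y$. On points, $f\otimes g$ is $f\times g$. In particular, the slices $x\mapsto(x,y)$ and $y\mapsto(x,y)$ are smooth maps into $X\otimes Y$.

**Lemma 4.1.** *Let $E$ be a nonempty proper subset of $\mathbb R$. There are smooth functions $x,y:\mathbb R\to\mathbb R$ such that:*

- *for every $u>0$, at least one of $x(u),y(u)$ lies in $E$;*
- *each of $x$ and $y$ takes a value outside $E$ on every interval $(0,\varepsilon)$.*

*Proof.* We may transform $E$ by an affine automorphism of $\mathbb R$.

If $E$ is not open, assume that $0\in E$ is a limit of points outside $E$. Define $(x,y)$ by formula (1), with sufficiently small $c_m\notin E$.

If $E$ is open, one of its components has a finite endpoint. So we may assume that $0\notin E$ and $(0,1)\subset E$. Every closed subset of $\mathbb R$ is the zero set of a smooth function $\mathbb R\to[0,1)$. Choose such $x$ and $y$ with zero sets $\{0\}\cup\{1/m:m\ge1\text{ even}\}$ and $\{0\}\cup\{1/m:m\ge1\text{ odd}\}$. ∎

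**Proposition 4.2.** *Suppose a model structure satisfying (H) is monoidal for $\otimes$, and $\mathbb R\otimes\mathbb R\to\mathbb R^2$ is a diffeomorphism. If $o:*\to I$ is an acyclic cofibration, then $I$ is a point.*

*Proof.* Suppose not. Since $I$ is connected, there is a nonconstant curve $\gamma:\mathbb R\to I$ through $o$. Put $A=I\vee I$, with underlying set $(I\times\{o\})\cup(\{o\}\times I)$. Take $Q,\pi,c$ from Lemma 2.2. Two applications of the pushout-product axiom show that
$$j:\ Y=A\otimes Q\longrightarrow B=(I\otimes I)\otimes Q$$
is an acyclic cofibration. We construct a cobase change of $j$ that is not injective on $H_1$.

*The quotient.* Apply Lemma 4.1 to $E=\gamma^{-1}(o)$. Since $\mathbb R\otimes\mathbb R=\mathbb R^2$, the map $p=(\gamma\otimes\gamma)\circ(x,y)$ is a curve in $I\otimes I$. For $u>0$, the point $p(u)$ lies in $A$. On every $(0,\varepsilon)$, the curve $p$ meets both summands of $A$ away from the wedge point.

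For $0<u\le1$ put
$$r_\pm(u)=(p(u),c(\pm u))\in Y .$$
These points are pairwise distinct, because $\pi c(\pm u)=\pm u$. Let $q:Y\to X$ be the quotient that identifies $r_+(u)$ with $r_-(u)$ for each $u\in(0,1]$. The curve $\omega(t)=(p(1),c(2t-1))$ joins $r_-(1)$ to $r_+(1)$, so $q\omega$ is a cycle.

*The cycle is nonzero in $H_1(X)$.* Let $\theta:Y\to\mathbb Z$ be the indicator function of $r_+((0,1])$. Let $\alpha=(a,z)$ and $\beta=(a',z')$ be curves in $Y$ with $q\alpha=q\beta$. Then $a$ is a curve in $A$, and $d=(\pi z-\pi z')/2$ is a smooth real function.

At each time $t$, either $\alpha(t)=\beta(t)$, or $(\alpha(t),\beta(t))=(r_\pm(u),r_\mp(u))$ for some $u$. In the first case $d(t)=0$, and in the second $d(t)=\pm u$. Therefore
$$\theta\alpha-\theta\beta=\operatorname{sign}d,\qquad a(t)=p(|d(t)|)\ \text{ whenever }d(t)\ne0 .$$

Suppose $\operatorname{sign}d$ is not constant. Then the zero set of $d$ has a boundary point $t_0$. On every interval around $t_0$, the function $|d|$ takes all sufficiently small positive values. So $a$ stays in neither summand of $A$ on any such interval. This is impossible for a plot of $A$.

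Hence $\operatorname{sign}d$ is constant, and Lemma 2.1 gives $[q\omega]\neq0$.

*The cycle bounds in $P=X\sqcup_YB$.* The map $p\otimes c:\mathbb R^2\to B$ is smooth. Let $F:\mathbb R^2\to P$ be its composite with $B\to P$. Then $F(u,u)=F(u,-u)$ for all $u\in[0,1]$.

Choose a smooth $\lambda:\mathbb R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$. The formal sum of curves
$$[t\mapsto(1,2t-1)]+[t\mapsto(\lambda(t),-\lambda(t))]-[t\mapsto(\lambda(t),\lambda(t))]$$
is a cycle in $\mathbb R^2$, hence a boundary. Under $F$ the last two terms cancel, and the first becomes the image of $q\omega$.

Thus the acyclic cofibration $X\to P$ is not injective on $H_1$, contradicting (H). ∎

*Proof of Theorem A(1).* Suppose the model structure is monoidal for $\otimes$. Since $\mathbb R\to *$ is a weak equivalence, the cofibration $*\to Q$ of Lemma 2.2 is acyclic. So $Q\to Q\otimes Q$ is an acyclic cofibration, and $H_1(Q\otimes Q)=0$. Hence the cycle
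$$(c(t),c(0))+(c(1),c(t))-(c(t),c(1))-(c(0),c(t))$$
bounds in $Q\otimes Q$.

Applying $\pi\otimes\pi$ gives a 2-chain in $\mathbb R\otimes\mathbb R$ whose boundary is the boundary cycle of the unit square. By (F2) and Sard's theorem, one of its simplices has rank 2 at some point, as a map to $\mathbb R^2$.

By the inverse function theorem, the identity $\mathbb R^2\to\mathbb R\otimes\mathbb R$ is then smooth on some nonempty open set. Translations are automorphisms of $\mathbb R\otimes\mathbb R$ by functoriality, so the identity is smooth everywhere.

Proposition 4.2 now says that $Q$ is a point. But $Q$ surjects onto $\mathbb R$. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Let $f:A\to B$ be a smooth bijection that is not a diffeomorphism. There are $n\ge1$ and a plot $g:\mathbb R^n\to B$ such that the projection $S=\mathbb R^n\times_BA\to\mathbb R^n$ is not injective on $H_{n-1}$.*

*Proof.* Identify the underlying sets of $A$ and $B$. Choose a plot $h:\mathbb R^n\to B$ that is not a plot of $A$ on any neighbourhood of $0$. Necessarily $n\ge1$.

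Let $K\subset\mathbb R^n$ be compact, nowhere dense, and of positive measure. Choose a sequence $(w_m)$ that lists each point of a countable dense subset of $K$ infinitely often. Inductively choose pairwise disjoint closed balls $D_m\subset\mathbb R^n\setminus K$, of radius at most 1, whose centres satisfy $|z_m-w_m|<1/m$. Then $K$ lies in the closure of $\{z_m\}$.

Let $b_m$ be a bump function supported in $D_m$ and equal to 1 near $z_m$. By (F1),
$$\varphi(v)=\sum_m\varepsilon_mb_m(v)(v-z_m)$$
is smooth for suitable $\varepsilon_m>0$. Put $g=h\varphi$.

Let $Z$ be the closed set of points having no neighbourhood on which $g$ is a plot of $A$. It is bounded, since $\varphi$ has bounded support. It contains each $z_m$, since $\varphi$ is a local diffeomorphism at $z_m$ with value $0$. So $Z\supset K$ has positive measure.

The plots of $S$ are the smooth maps $\sigma$ into $\mathbb R^n$ for which $g\sigma$ is a plot of $A$. Every smooth map avoiding $Z$ is such a plot. On the other hand, a plot $\sigma$ of $S$ is not a submersion at any point of $\sigma^{-1}(Z)$, because a submersion has local sections. By Sard's theorem, its image meets $Z$ in a null set.

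Take an affine isomorphism $\mathbb A^n\to\mathbb R^n$ such that the image of the interior of $\Delta^n$ contains $Z$. Its faces are hyperplanes avoiding $Z$. So its boundary is a cycle in $S$ that bounds in $\mathbb R^n$. If it bounded in $S$, then by (F2) finitely many plots of $S$ would cover $Z$. This is impossible. ∎

*Proof of Theorem B.* Proposition 4.2 applies with $\otimes=\times$.

*Step 1. Weak equivalences are surjective.* Let $i:A\to B$ be an acyclic cofibration. If $A$ is empty, so is $B$. Otherwise the cobase change $*\to B/i(A)$ is an acyclic cofibration, so $B/i(A)$ is a point and $i$ is surjective. Acyclic fibrations are surjective by Lemma 2.2. Every weak equivalence is a composite of maps of these two kinds.

*Step 2. Acyclic fibrations are injective.* Factor the fold map as a cofibration $*\sqcup *\to I$ followed by a weak equivalence $I\to *$. Each endpoint $*\to I$ is an acyclic cofibration, so $I=*$. Thus the fold map is a cofibration. Maps with the right lifting property against it are injective.

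*Step 3. Acyclic cofibrations are injective.* Suppose an acyclic cofibration $i:A\to B$ identifies two distinct points. Let $C$ be the two-point space in which every parametrization is a plot, and choose a map $A\to C$ separating these points. Since $i$ is surjective, its cobase change is $C\to *$. Then $*\to C$ is a weak equivalence, contradicting Step 1.

This proves the first assertion. Now assume that weak equivalences induce isomorphisms on all $H_n$.

*Step 4. Every map is a cofibration.* Acyclic fibrations are bijective and stable under pullback. By Lemma 5.1 they are diffeomorphisms.

*Step 5. Weak equivalences are diffeomorphisms.* Suppose the weak equivalence $f:A\to B$ is not a diffeomorphism, and take $g$ and $S$ from Lemma 5.1. By Step 4 and the pushout-product axiom, $f\times\mathbb R^n$ is an acyclic cofibration.

Let $X$ be the set $B\times\mathbb R^n$ with the diffeology generated by the plots of $A\times\mathbb R^n$ and the injective map $\Gamma=(g,\mathrm{id})$. The cobase change of $f\times\mathbb R^n$ along $A\times\mathbb R^n\to X$ is $X\to B\times\mathbb R^n$. By two-out-of-three, $A\times\mathbb R^n\to X$ is a weak equivalence.

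Let $X_0\subset X$ be the subpresheaf of plots that factor smoothly through $A\times\mathbb R^n$ or through $\Gamma$. Then
$$\operatorname{Sing}X_0=\operatorname{Sing}(A\times\mathbb R^n)\sqcup_{\operatorname{Sing}S}\operatorname{Sing}\mathbb R^n .$$
The sheafification of $X_0$ is $X$. By [P, Proposition 4.1], the map from a presheaf on cartesian spaces to its sheafification induces a weak equivalence on $\operatorname{Sing}$. Therefore
$$H_*(\mathbb R^n,S)\cong H_*(X,A\times\mathbb R^n)=0,$$
contradicting Lemma 5.1. ∎

## 6. Proof of Theorem A(2)

Suppose the model structure is simplicial. In this section $X\otimes K$ denotes the tensor of a space $X$ with a simplicial set $K$. Put $|K|=*\otimes K$ and $I=|\Delta[1]|$, with endpoints $o,e\in I$. Since $*$ is cofibrant, $(o,e):*\sqcup *\to I$ is a cofibration and $o:*\to I$ is an acyclic cofibration.

By Lemma 2.3, $X\otimes\Delta[1]\to X\times I$ is a natural smooth bijection. The maps $i\mapsto(x,i)$, $x\mapsto(x,o)$ and $x\mapsto(x,e)$ into $X\otimes\Delta[1]$ are smooth by functoriality.

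**Step 1.** *Every plot of $I\otimes\Delta[1]$ locally avoids one of the sets*
$$R_1=(I\setminus\{o\})\times\{o\},\qquad R_2=\{o\}\times(I\setminus\{o\}).$$

Associativity of the tensor identifies $I\otimes\Delta[1]$ with $|\Delta[1]\times\Delta[1]|$, and its two projections with $|\mathrm{pr}_1|$ and $|\mathrm{pr}_2|$. Let $\mu$ be the realization of $\min:\Delta[1]\times\Delta[1]\to\Delta[1]$. Then $\mu(i,o)=\mu(o,i)=o$ for all $i\in I$.

The simplicial square is a pushout of two triangles, so every plot locally lies in the image of one of them. On one triangle $\mu=|\mathrm{pr}_1|$, so its image avoids $R_1$. On the other $\mu=|\mathrm{pr}_2|$, so its image avoids $R_2$.

**Step 2.** *We have $o=e$.*

Suppose $o\ne e$. Since $I$ is connected, there is a curve $\gamma:\mathbb R\to I$ with $\gamma(0)=o$ and $\gamma(1)=e$. Take $Q,\pi,c$ from Lemma 2.2. The map $Q\to Q\otimes\Delta[1]$ is an acyclic cofibration, so the cycle
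$$(c(t),o)+(c(1),\gamma(t))-(c(t),e)-(c(0),\gamma(t))$$
bounds. Write its image in $\mathbb R\otimes\Delta[1]$ as $\zeta=\sum_i n_i\,\partial\sigma_i$. Here $\sigma_i=(f_i,p_i)$ with $f_i:\mathbb A^2\to\mathbb R$ smooth.

By Sard's theorem, almost every $a\in(0,1)$ is a regular value of every $f_i$ and of its restrictions to the three edges, and is not a value at a vertex. For such $a$, the set $L_i=f_i^{-1}(a)\cap\Delta^2$ is a compact 1-manifold with boundary $L_i\cap\partial\Delta^2$. Call a point *mixed at level $a$* if, for some $i$, it is a boundary point of the subset $\{p_i=o\}$ in the topological space $L_i$.

We claim that mixed points exist at every such level. For each 1-simplex $\tau=(f,p)$ occurring in $\zeta$ or in some $\partial\sigma_i$, put
$$N(\tau)=\sum_{t\in(0,1),\ f(t)=a,\ p(t)=o}\operatorname{sign}f'(t),$$
and extend $k$-linearly. If there is no mixed point, then $\{p_i=o\}$ is a union of components of $L_i$. The two ends of each arc of $L_i$ contribute opposite signs on the oriented boundary of $\Delta^2$. So $N(\partial\sigma_i)=0$ for all $i$. But $N(\zeta)=1$, because $e\ne o$. This proves the claim.

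There are finitely many $\sigma_i$, and $\Delta^2$ is compact. So one simplex $\sigma=(f,p)$ has mixed points $w_m\to w$ whose levels $a_m$ form a strictly monotone sequence.

Let $t_0$ be a boundary point of $E=\gamma^{-1}(o)\subset\mathbb R$. Choose bump functions $b_m$ with disjoint compact supports and $b_m(a_m)=1$. By (F1), we can choose $c_m$ such that $\varphi=t_0+\sum c_mb_m$ is smooth and $t_0+c_m\in E$ exactly when $m$ is even. The curve $h=\gamma\varphi$ then satisfies $h(a_m)=o$ exactly when $m$ is even.

Consider the plot
$$(h\otimes\Delta[1])\circ\sigma=(hf,p)$$
of $I\otimes\Delta[1]$. For odd $m$, it takes values in $R_1$ arbitrarily near $w_m$. For even $m$, it takes values in $R_2$ arbitrarily near $w_m$. This contradicts Step 1 at the point $w$.

**Step 3.** Suppose an acyclic fibration sends $x$ and $x'$ to the same point. Lifting the constant map along the cofibration $(o,e):*\sqcup *\to I$ gives a map sending $o$ to $x$ and $e$ to $x'$. So $x=x'$, and acyclic fibrations are injective.

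It follows that $\mathbb R\to *$ has the left lifting property against acyclic fibrations. By hypothesis it is a weak equivalence, so it is an acyclic cofibration. Its cobase change along the covering $\mathbb R\to S^1$ is $S^1\to *$. Since $H_1(S^1)\ne0$, this contradicts (H). ∎

## 7. Proof of Theorem D

Write $\Delta^p_K$ for the compact simplex with Kihara's diffeology. We use three known facts.

- **(a)** Kihara's weak equivalences are the smooth weak equivalences [K3, Theorem 1.1]. The boundary inclusions $\partial\Delta^p_K\to\Delta^p_K$ are cofibrations [K1, Theorem 1.3 and §9].
- **(b)** The identity from $\Delta^p_K$ to $\Delta^p$ with the subset diffeology is smooth. It is a diffeomorphism on the complement of the $(p-2)$-skeleton [K1, Lemmas 3.1 and 4.2].
- **(c)** For a manifold $W$ and a diffeological space $E$, smooth homotopy classes of maps $W\to E$ correspond bijectively to homotopy classes of continuous maps $W\to|\operatorname{Sing}E|$ ([MW, Appendix A]; [BBP, Theorem 1.1]).

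**Lemma 7.1.** *Let $\pi:E\to\mathbb R^n$ be an acyclic fibration in Kihara's structure. Let $s$ be a smooth section over an open neighbourhood $W$ of a closed set $C$, and let $V$ be a bounded open ball. There are an open set $W'$ with $C\subset W'\subset W$ and a smooth section $s'$ over $V$ that agrees with $s$ on $V\cap W'$.*

*Proof.* Choose a smooth $\psi:\mathbb R^n\to[0,1]$ that vanishes on an open set $W'\supset C$ and satisfies $\operatorname{supp}(1-\psi)\subset W$. Choose a smooth $\chi:\mathbb R^n\to[0,1]$ that is supported in $W$ and equals 1 on $\operatorname{supp}(1-\psi)$.

By (a), $E$ is weakly contractible. By (c), there is a smooth $H:W\times\mathbb R\to E$ with $H(x,0)=e_0$ constant and $H(x,1)=s(x)$. Define a smooth map $\tilde s:\mathbb R^n\to E$ to be $H(x,\chi(x))$ on $W$ and $e_0$ outside $\operatorname{supp}\chi$. It need not be a section, but
$$\tilde s(x)=s(x)\quad\text{whenever }\psi(x)\ne1.\tag{2}$$

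Identify $\Delta^{n+1}$ affinely with a large simplex in $\mathbb R^n\times[0,\infty)$. Choose it to have one facet in $\mathbb R^n\times\{0\}$, and to contain $\overline V\times[0,1]$ in the complement of its other facets.

Let $\kappa$ be a smooth function on $\mathbb R^{n+1}$ equal to 1 on $\overline V\times[0,1]$ and to 0 on those other facets. Then $\rho(x,t)=t\kappa(x,t)$ vanishes on the whole boundary of the simplex. Define
$$G:\Delta^{n+1}_K\to\mathbb R^n,\qquad G(x,t)=(1-\rho(x,t))\,\pi\tilde s(x)+\rho(x,t)\,x .$$
By (b), $G$ is smooth, and $(x,t)\mapsto\tilde s(x)$ is a smooth lift of $G$ over the boundary. By (a), this lift extends to a smooth lift $\widetilde G:\Delta^{n+1}_K\to E$ of $G$.

Put $s'(x)=\widetilde G(x,\psi(x))$ for $x\in V$. The graph of $\psi|_V$ avoids the codimension-two skeleton, so $s'$ is smooth by (b). By (2),
$$\pi s'(x)=(1-\psi(x))\,\pi\tilde s(x)+\psi(x)\,x=x .$$
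On $V\cap W'$ we have $s'(x)=\widetilde G(x,0)=\tilde s(x)=s(x)$. ∎

*Proof of Theorem D.* It suffices to show that every acyclic fibration $E\to M$ has a section. We may assume that $M$ is connected, hence second countable. Choose compact sets $L_1,L_2,\dots$ whose interiors cover $M$, with each $L_i$ contained in a chart $U_i\cong\mathbb R^n$. Put $C_i=L_1\cup\dots\cup L_i$ and $C_0=\emptyset$.

Suppose $s_{i-1}$ is a section over an open set $W\supset C_{i-1}$. Choose a bounded ball $V\subset U_i$ containing $L_i$. Apply Lemma 7.1 over $U_i$, with closed set $C_{i-1}\cap U_i$, to obtain $W'$ and $s'$.

The section $s'$ glues with the restriction of $s_{i-1}$ to $W'\cup(W\setminus\overline V)$, which is an open neighbourhood of $C_{i-1}$. The result is a section $s_i$ near $C_i$ that agrees with $s_{i-1}$ near $C_{i-1}$.

The restrictions of the $s_i$ to the interiors of the $C_i$ glue to a smooth section over $M$. ∎
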